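\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Par}[Th]{}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\Sph{\mathbb S}
\newcommand\Ct{\mathcal C}
\newcommand\Ci{\mathcal C^\infty}
\newcommand\V{\mathcal V}
\newcommand\g{\mathfrak g}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\lp{\mathrm{lp}}
\newcommand\GHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\supp{supp}

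\begin{document}

\title{The existence of supermanifolds of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the inner hom $\GHom(X,Y)$ exists among locally convex supermanifolds, for $X$ of finite dimension. If $X$ is compact, it exists for every $Y$; neither metrisability nor a local addition is needed. If $X$ is connected and $Y$ is finite-dimensional, we give a necessary and sufficient condition, which depends only on the underlying homotopy types. It holds whenever $X$ is finitely dominated, and for such $X$ the target may also be a regular Lie supergroup. As an application, the group of smooth maps from a connected manifold to a finite-dimensional Lie group is a Lie group if and only if it is locally contractible.
\end{abstract}

\maketitle

\section{Introduction}

The maps between supermanifolds $X$ and $Y$ are described by the functor
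\[
\GHom(X,Y)(T)=\Hom(T\times X,Y),
\]
and one asks of a theory of infinite-dimensional supermanifolds that this functor be representable. Alldridge \cite{All} introduced a category of supermanifolds with locally convex models for this purpose. His existence theorem \cite[\S2.2]{All} asserts representability for finite-dimensional $X$ and locally metrisable $Y$, on first countable test objects $T$. We shall see that the countability assumptions are unnecessary if $X$ is compact, whereas for non-compact $X$ the assertion needs a further hypothesis, which we determine for connected $X$ and finite-dimensional $Y$.

The problem is already substantial for ordinary manifolds $M$ and $N$. For compact $M$, the charts of $\Ci(M,N)$ are usually built from a local addition on $N$; see Gl\"ockner--Neeb \cite[Theorem 4.2.2]{GN}. Gl\"ockner--Schmeding \cite{GS} admit directed unions of open sets with local additions, and Krikorian \cite{Kri} treated maps of finite differentiability into Banach manifolds without sprays. In the super case, finite-dimensional targets were studied by Bonavolont\`a--Kotov \cite{BK} and Hanisch \cite{Han}. For non-compact sources, the structure used in \cite{Han} is modelled on compactly supported sections. Its smooth curves are locally stationary outside a compact set, so it does not represent the above functor on all $T$.

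Representability for non-compact $M$ was investigated by Neeb--Wagemann \cite{NW} when the target is a regular Lie group $G$. They proved it if $M=\R^k\times C$ with $C$ compact (see also \cite{GS}), or if the universal cover of $G$ is diffeomorphic to a vector space. They also pointed out that the topological group $\Ci(M,G)$ can only be a Lie group if it is locally contractible.

Our first result is that for compact $X$, the inner hom exists for \emph{every} supermanifold $Y$, as does the supermanifold of sections of every submersion over $X$ (Theorem~\ref{th:compact}). The proof combines the rescaling $t^{-1}\theta(tv)$, familiar from the uniqueness of tubular neighbourhoods, with patching in the spirit of the Kister--Mazur theorem on microbundles \cite{Kis}. It uses no inverse function theorem.

For non-compact $X$, a neighbourhood of a map controls it only on a compact set, and pointwise charts are of no use. We show that for finite-dimensional targets and for regular Lie supergroups, a chart at $f$ nevertheless exists as soon as some neighbourhood of $f$ can be contracted within $\GHom(X,Y)$ (Theorem~\ref{th:criterion}). This gives existence whenever $X_0$ is finitely dominated, for instance the interior of a compact manifold or any contractible manifold (Theorem~\ref{th:dominated}). For connected $X$ and finite-dimensional $Y$, it gives a necessary and sufficient condition in terms of the continuous maps $X_0\to Y_0$ alone (Theorem~\ref{th:fd}). The charts come from a non-linear form of Pe\l czy\'nski's decomposition method \cite{Pel}, or of the Eilenberg--Mazur swindle. The closest precedents are topological: Toru\'nczyk's theorem on factors of normed spaces \cite{Tor}, and the work of Smrekar \cite{Smr} and Smrekar--Yamashita \cite{SY}, which recognises absolute neighbourhood retracts and topological Hilbert manifolds among spaces of continuous maps by such homotopy conditions. These do not provide smooth structures.

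We give three applications. First, we construct current supergroups on finitely dominated supermanifolds, and show that for finite-dimensional $G$ the necessary condition of Neeb--Wagemann is sufficient (Corollary~\ref{cor:groups}). Secondly, if $H^1(X_0,\Z)$ is not finitely generated, the inner hom into a connected finite-dimensional $Y$ exists exactly when $Y_0$ is aspherical (Proposition~\ref{prop:infinite}). This settles the case of surfaces, and gives counterexamples to the unrestricted statement in \cite{All}. Thirdly, if $\pi_1(X_0)$ is finitely presented, then finite domination is also necessary for existence with all finite-dimensional targets (Theorem~\ref{th:wall}).

\section{Inner homs in the category of supermanifolds}

\subsection{Sheaves on supermanifolds}

\begin{Par}\label{par:conv}
Locally convex spaces are real and Hausdorff, but need not be complete. Smoothness is understood in the sense of Bastiani. A locally convex super-vector space is a topological direct sum $E=E_0\oplus E_1$, and an open set $U\subset E_0$ defines a superdomain $E_U$. A morphism $f:E_U\to F_V$ is a sequence of smooth \emph{coefficients}
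\[
f_n:U\times E_1^n\to F_{n\bmod 2}\qquad(n\geq0),
\]
multilinear and alternating on $E_1^n$, with $f_0(U)\subset V$. Composition is given by the graded Fa\`a di Bruno formula \cite[\S2.1]{All}. \emph{Supermanifolds} are glued from superdomains, and are not assumed to be Hausdorff. We write $i_T:T_0\to T$ for the underlying manifold of $T$, and $T_W$ for the open subspace on $W\subset T_0$.

\emph{Finite-dimensional} supermanifolds are in addition Hausdorff, second countable and of constant dimension. Throughout, $X$ is finite-dimensional, of dimension $p|q$. By Batchelor's theorem \cite{Bat}, $X$ is a vector bundle over $X_0$ with odd fibres. We denote its projection by $r_X$.
\end{Par}

\begin{Par}
We use three facts from calculus. Here $P$ is open in an arbitrary locally convex space, and $F$ is locally convex.
\begin{enumerate}[(C1)]
\item For open $W\subset\R^p$, one has $\Ci(P\times W,F)=\Ci(P,\Ci(W,F))$ \cite{AS}.
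\item A smooth $F$-valued map on an open subset of $\R\times P$ which vanishes where the first variable $t$ does is $t$ times a unique smooth map. This is the smoothness of difference quotients \cite[Proposition 7.4]{BGN}.
\item A smooth ordinary differential equation in $\R^n$ with a parameter in $P$ has unique local solutions, which are smooth in time, initial data and parameter \cite{AS}.
\end{enumerate}
\end{Par}

\begin{Def}
A \emph{sheaf} is a sheaf of sets on the category of all supermanifolds, with respect to open covers. Examples are supermanifolds, $\GHom(X,Y)$, and, for a morphism $Z\to X$, the sheaf of sections $\Gamma(X,Z)(T)=\Hom_X(T\times X,Z)$. Formulae involving elements of sheaves refer to $T$-points.

Every $a\in A(T)$ defines a map $T_0\to A(*)$. A subset $O\subset A(*)$ is \emph{open} if its preimages under all these maps are open. The $a$ which map $T_0$ into $O$ then form an \emph{open subsheaf}.

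A \emph{homotopy} between two morphisms $A\to B$ is a morphism $A\times\R\to B$ which restricts to them at $0$ and $1$. We call $A$ \emph{semilocally contractible at} $a\in A(*)$ if the inclusion of some open neighbourhood of $a$ is homotopic to the constant $a$, and \emph{semilocally contractible} if this holds for all $a$. The same terms are used for topological spaces.
\end{Def}

\begin{Par}\label{par:formal}
Preimages, finite intersections and finite products of open subsheaves are open. A sheaf covered by open subsheaves which are supermanifolds is a supermanifold. If $\psi\vphi=\id$ on an open subsheaf $A'$ and $\vphi\psi=\id$ on an open subsheaf $B'$, then $\vphi$ is an isomorphism $A'\cap\vphi^{-1}(B')\to B'\cap\psi^{-1}(A')$.

Homotopies may be concatenated, after making them stationary near the ends. Consequently, if $\id_A$ is homotopic to a morphism which factors through a semilocally contractible sheaf, then $A$ is semilocally contractible. The same is true of spaces. Scaling the fibres of $r_X$ shows that $i_Xr_X$ is homotopic to $\id_X$.
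\end{Par}

\begin{Lem}\label{lem:linear}
Let $\V\to X$ be a vector bundle with locally convex fibres. Then $\Gamma(X,\V)$ is represented by a locally convex super-vector space, which is metrisable (resp.\ Fr\'echet) if the fibres are. For $\V=X\times F$ we denote it by $\Ci(X,F)$.
\end{Lem}

\begin{proof}
If $X$ is a superdomain and $\V=X\times F$, take $\Ci(X_0,F)\otimes\bigwedge(\R^q)^*$, as in \cite[\S2.2]{All}. Sorting the coefficients of a morphism $E_U\times X\to F$ by monomials in the odd coordinates of $X$ gives smooth maps $U\times E_1^n\times X_0\to F$. By (C1), these amount to the coefficients of a morphism $E_U\to\Ci(X,F)$. The inverse of this bijection is composition with the evaluation morphism, so it is natural.

In general, cover $X$ by countably many trivialising superdomains $X_i$, with transition morphisms $g_{ij}$. Then $\Gamma(X,\V)$ is the fibre over $0$ of
\[
d:\prod\nolimits_i\Ci(X_i,F_i)\to\prod\nolimits_{ij}\Ci(X_i\cap X_j,F_i),\qquad(s_i)\mapsto(s_i-g_{ij}s_j).
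\]
As $d$ commutes with real scalars, $\lambda^nd_n(\lambda x;e)=\lambda d_n(x;e)$. Dividing by $\lambda$ and letting $\lambda\to0$, we see that $d$ is an even continuous linear map. Its kernel is closed, and represents $\Gamma(X,\V)$.
\end{proof}

\subsection{Compact sources and supermanifolds of sections}

A morphism $Z\to X$ is a \emph{submersion} if $Z$ is covered by open subspaces which are isomorphic over $X$ to products $X_W\times F_V$.

\begin{Th}\label{th:compact}
Let $X_0$ be compact and $Z\to X$ a submersion. Then $\Gamma(X,Z)$ is a supermanifold. It is Hausdorff, locally metrisable or locally Fr\'echet if $Z$ is. In particular, $\GHom(X,Y)=\Gamma(X,X\times Y)$ is a supermanifold for every supermanifold $Y$.
\end{Th}

The following proposition takes the place of a local addition. It does not require $X_0$ to be compact.

\begin{Prop}\label{prop:tube}
Let $\sigma$ be a section of a submersion $\pi:Z\to X$, and let $K\subset X_0$ be compact. There exist an open set $W\supset K$, a vector bundle $\V\to X_W$, and an isomorphism $\vphi$ over $X$ from an open neighbourhood of the zero section of $\V$ onto an open subspace of $Z$, which carries the zero section to $\sigma|_W$.
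\end{Prop}

\begin{proof}
Consider supermanifolds over $X$ equipped with a section, vector bundles being equipped with $0$. A \emph{germ over} an open set $W\subset X_0$ is a morphism over $X$ which preserves the sections and is defined near the image of $W$ under the section. Two such are identified if they agree near this image. By \ref{par:formal}, an invertible germ is represented by an isomorphism of open subspaces.

Germs $\vphi_i$ over finitely many $W_i$ which agree over the intersections glue to a unique germ over $W=\bigcup W_i$. Indeed, choose sets $A_i\subset W_i$, closed in $W$, whose interiors cover $W$. Consider the points $z$ over $W$ such that $\vphi_i$ and $\vphi_j$ are defined and equal near $z$ whenever $z$ lies over $A_i\cap A_j$. They form an open neighbourhood of the section, and on it we use $\vphi_i$ over the interior of $A_i$. If the $\vphi_i$ are invertible, so is the glued germ, since the inverses glue as well.

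Let $\theta$ be a germ between vector bundles. Applying (C2) to the coefficients of $(t,v)\mapsto\theta(tv)$, we obtain a unique morphism $(t,v)\mapsto\theta_t(v)$ over $X$ with
\[
t\,\theta_t(v)=\theta(tv).
\]
It is defined wherever the right hand side is, in particular near $\R\times0$. We have $\theta_1=\theta$, and $\theta_0$ is the fibre derivative of $\theta$ along the zero section, a morphism of vector bundles. By uniqueness, $\theta_t(0)=0$, $(\theta\theta')_t=\theta_t\theta'_t$, and $\theta_s(tv)=t\theta_{st}(v)$. Substituting for $t$ an even function $\chi$ on the base gives a germ $\theta_\chi$, with
\begin{equation}\label{eq:scale}
(\theta\theta')_\chi=\theta_\chi\theta'_\chi,\qquad\id_\chi=\id,\qquad(\theta_\chi)_0=\theta_0.
\end{equation}
In particular, $\theta_\chi$ is invertible if $\theta$ is.

Subtracting $\sigma$ in product charts of $Z$, we find finitely many open sets $W_i$ covering $K$, and invertible germs $\kappa_i:Z\to X\times F_i$ over $W_i$. Let $W=\bigcup W_i$, and let $\V\to X_W$ be defined by the cocycle $(\kappa_i\kappa_j^{-1})_0$. Call a germ $\vphi:\V\to Z$ over an open subset of $W$ \emph{normal} if it is invertible and each $(\kappa_i\vphi)_0$ is, where defined, the $i$th trivialisation of $\V$. Thus $\kappa_i^{-1}$ defines a normal germ over $W_i$.

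By induction, it suffices to construct from normal germs $\vphi'$ over $W'$ and $\vphi''$ over $W''$ a normal germ over $W'\cup W''$. Over $W'\cap W''$, the germ $\theta=\vphi'^{-1}\vphi''$ satisfies $\theta_0=\id$. Choose an even function $\chi$ on $X_{W'\cup W''}$ which is $0$ on an open neighbourhood $N'\subset W'$ of $W'\setminus W''$, and $1$ on an open neighbourhood $N''\subset W''$ of $W''\setminus W'$. The germs
\[
\vphi'\ \text{over }N',\qquad\vphi'\theta_\chi\ \text{over }W'\cap W'',\qquad\vphi''\ \text{over }N''
\]
agree over the intersections and are normal by \eqref{eq:scale}. They glue to the required germ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
Given a section $\sigma$, the proposition with $K=X_0$ yields an isomorphism $\V_O\cong Z_{O'}$ over $X$, and hence $\Gamma(X,\V_O)\cong\Gamma(X,Z_{O'})$. Since $X_0$ is compact, the condition that $\{t\}\times X_0$ be mapped into a given open set is open in $t\in T_0$. So these are open subsheaves of $\Gamma(X,\V)$ and $\Gamma(X,Z)$, respectively. By Lemma~\ref{lem:linear}, we have found a chart at $\sigma$, with a model space of the asserted kind.

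Two sections with the same underlying map lie in one such chart. If $Z$ is Hausdorff, two sections with different underlying maps are separated by evaluation at a point. So $\Gamma(X,Z)$ is then Hausdorff.
\end{proof}

\subsection{Direct factors of linear supermanifolds}

\begin{Def}
For pointed sheaves, we write $A\approx B$ if there is a pointed isomorphism between open neighbourhoods of the base points. This is an equivalence relation compatible with finite products. We call $A$ a \emph{local factor} of $B$ if $A\times C\approx B$ for some pointed sheaf $C$. Locally convex super-vector spaces are pointed by $0$.

For such a space $V$, let $s(V)$ be the space of sequences $(v_n)_{n\geq1}$ for which the seminorms $\sup_nn^k\nu(v_n)$ are finite, where $k\in\N$ and $\nu$ is a continuous seminorm on $V$. If $U\subset V_0$ is an open neighbourhood of $0$, the set $s(U)$ of even sequences with all terms in $U$ is open, because a null sequence together with $0$ is compact.
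\end{Def}

\begin{Lem}\label{lem:termwise}
Let $U\ni0$ be open and convex, and let $m:V_U\to V'$ be a morphism with $m(0)=0$. Then $(v_n)\mapsto(m(v_n))$ defines a morphism $s(V)_{s(U)}\to s(V')$.
\end{Lem}

\begin{proof}
Let $D(V)\subset\Ci(\R,V)$ be the closed subspace of curves vanishing on $(-\infty,0]$. Take a smooth $\beta:\R\to[0,1]$ supported in $[-1,1]$ with $\beta(0)=1$. The functions $\beta_n(t)=\beta(10n^2(t-1/n))$ have disjoint supports, and their $k$th derivatives are $O(n^{2k})$. Hence $\iota(v)=\sum_n\beta_nv_n$ is a continuous linear map $s(V)\to D(V)$. For $c\in D(V')$ we have $\nu(c(1/n))\leq n^{-k}\sup_{[0,1]}\nu(c^{(k)})$, so $e(c)=(c(1/n))_n$ is a continuous linear map $D(V')\to s(V')$.

Let $v$ be a $T$-point of $s(V)_{s(U)}$. By Lemma~\ref{lem:linear} and convexity, $\iota(v)$ is a morphism $T\times\R\to V_U$. The composite $m\circ\iota(v)$ vanishes for $t<0$, so it is a $T$-point of $D(V')$. Its image under $e$ has the terms $m(v_n)$ and is natural in $T$.
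\end{proof}

\begin{Prop}\label{prop:swindle}
If $A$ is a local factor of a locally convex super-vector space $V$, then $A\times s(V)\approx s(V)$.
\end{Prop}

\begin{proof}
Identify a neighbourhood of the base point $(a_0,c_0)$ of $A\times C$ with some $V_U$, and write $v=(v^A,v^C)$. The preimage of $V_U$ under
\[
V_U\times V_U\to A\times C,\qquad(v,w)\mapsto(v^A,w^C),
\]
is an open subspace containing $0$. Hence this formula defines a pointed morphism $m:V_{U'}\times V_{U'}\to V_U$ for some convex open $U'\ni0$. By Lemma~\ref{lem:termwise}, and since shifts are continuous and linear,
\begin{align*}
\Phi\bigl(a,(v_n)\bigr)&=\bigl(m(v_{n-1},v_n)\bigr)_{n\geq1},\quad\text{where }v_0=(a,c_0),\\
\Psi\bigl((w_n)\bigr)&=\bigl(w_1^A,(m(w_{n+1},w_n))_{n\geq1}\bigr)
\end{align*}
are pointed morphisms between $A\times s(V)$ and $s(V)$, defined near the base points. Both leave the $C$-components in place. The first shifts the $A$-components to the right, inserting $a$, and the second shifts them back. Thus $\Psi\Phi$ and $\Phi\Psi$ are the identity on the open neighbourhoods where they are defined, and \ref{par:formal} applies.
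\end{proof}

\subsection{Paths and development}

\begin{Def}
Let $Y$ be a Hausdorff supermanifold modelled on a Mackey complete space $F$, and put $PY=\GHom(\R,Y)$. We call $Y$ \emph{developable} if the following hold.
\begin{enumerate}[(D1)]
\item The evaluation $\ev_0:PY\to Y$ is isomorphic over $Y$ to a vector bundle with fibre $\Ci(\R,F)$.
\item There is an automorphism $(\gamma,t,y)\mapsto(\gamma,t,\tau^\gamma_t(y))$ of $PY\times\R\times Y$ such that $\tau_0^\gamma=\id$ and $\tau^\gamma_t(\gamma(0))=\gamma(t)$.
\end{enumerate}
A Lie supergroup $G$ is called \emph{regular} if its Lie superalgebra $\g$ is Mackey complete and $G_0$ is regular in Milnor's sense. The latter means that $\gamma^{-1}\dot\gamma=\xi$, $\gamma(0)=1$ is solvable for each $\xi\in\Ci([0,1],\g_0)$, with $\gamma(1)$ depending smoothly on $\xi$.
\end{Def}

\begin{Lem}\label{lem:ode}
Let $v$ be a time-dependent even vector field on a finite-dimensional supermanifold $Z$, parametrised by a supermanifold $T$, and let $z^0\in Z(T)$. Assume that for each point of $T_0$ the underlying initial value problem on $Z_0$ is solvable on all of $\R$. Then $\dot z=v(t,z)$, $z(0)=z^0$ has a unique solution $z:T\times\R\to Z$.
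\end{Lem}

\begin{proof}
We may assume $T=E_U$. The underlying solution $z_0$ is smooth by (C3). After shrinking $U$, any compact time interval can be divided into finitely many pieces on each of which $z_0$ stays in a chart. There, the composition formula turns the equation into
\[
\dot z_n=J(x,t)z_n+R_n\qquad(n\geq1),
\]
where $J$ is the Jacobian of $v$ along $z_0$, and $R_n$ involves only $z_0,\dots,z_{n-1}$. These linear equations are solved successively on the whole piece. The solutions are smooth on $U\times E_1^n$ and in $t$ by (C3), and multilinear and alternating by uniqueness. By uniqueness again, the local solutions glue.
\end{proof}

\begin{Prop}\label{prop:developable}
Finite-dimensional supermanifolds and regular Lie supergroups are developable.
\end{Prop}

\begin{proof}
Let $Y$ be finite-dimensional, and fix a complete Riemannian metric on $Y_0$. For (D1) we use Cartan's development. Choose local homogeneous frames of $TY$ whose even members reduce to orthonormal frames of $TY_0$, and patch the associated flat connections by a partition of unity. The resulting connection $\nabla$ induces a metric connection on $TY_0$. Given a $T$-point $\xi$ of $\Ci(\R,F)$, consider the equations
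\[
\dot\gamma=u\,\xi,\qquad\nabla_tu=0
\]
on the bundle of frames $u:F\to T_\gamma Y$. Along an underlying solution, the even part of $u$ has constant norm. So in finite time $\gamma$ has bounded speed and stays in a compact set, and so does $u$, which solves a linear equation with bounded coefficients. Thus Lemma~\ref{lem:ode} applies. Conversely, a path $\gamma$ and a frame $u(0)$ determine a parallel frame $u$, by the lemma in local trivialisations, and hence $\xi=u^{-1}\dot\gamma$. A frame over $Y_W$ therefore identifies $\ev_0^{-1}(Y_W)$ with $Y_W\times\Ci(\R,F)$. Changes of frame act linearly on $\xi$, and (D1) follows.

As $TY$ has a finite trivialising cover, there are bundle maps $a:Y\times\R^{k|l}\to TY$ and $b:TY\to Y\times\R^{k|l}$ with $ab=\id$. Rescaling by an invertible even function, we may assume that $|a(y,e)|\leq|e|$ for $y\in Y_0$ and $e\in\R^k$. Given $\gamma$, let $e(t)$ be the second component of $b(\dot\gamma(t))$, and let $\tau_t^\gamma$ be the evolution from time $0$ to time $t$ of
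\[
\dot y=a(y,e(t)).
\]
It exists by completeness and Lemma~\ref{lem:ode}, and the evolution from $t$ to $0$ is its inverse. Since $\gamma$ is a solution, (D2) holds.

Now let $Y=G$ be regular. For (D2), put $\tau_t^\gamma(y)=\gamma(t)\gamma(0)^{-1}y$. For (D1), it suffices to show that for $T=E_U$ and $\xi:T\times\R\to\g$, there is a unique $\gamma$ with $\gamma^{-1}\dot\gamma=\xi$ and $\gamma(0)=1$. By the regularity of $G_0$, the underlying equation has a unique solution $\gamma_0:U\times\R\to G_0$, and it is smooth. Regard it as a $T$-point of $PG$ through the projection $T\to U$. For $\eta=\gamma\gamma_0^{-1}$, the equation becomes
\[
\eta^{-1}\dot\eta=\zeta:=\Ad(\gamma_0)(\xi-\xi_0).
\]
Here $\zeta_0=0$, and the map underlying $\eta$ is the constant $1$. In a chart at $1$, the equation reads $\dot\eta=\lambda(\eta,\zeta)$ with $\lambda$ linear in $\zeta$. So the $n$th coefficient on the right involves only the $\eta_k$ with $k<n$. The $\eta_n$ are thus determined by successive integration in $t$. The integrals exist by Mackey completeness, and are smooth in the parameters.
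\end{proof}

\subsection{Non-compact sources}

In this subsection, $Y$ is developable with model $F$. We set
\[
H=\GHom(X,Y),\qquad E=F\otimes\textstyle\bigwedge(\R^q)^*,\qquad L=s(E)^{\N}.
\]

\begin{Th}\label{th:criterion}
Let $X_0$ be connected and non-compact, and let $f:X\to Y$ be a morphism. If $H$ is semilocally contractible at $f$, then $(H,f)\approx(L,0)$. Hence $H$ is a supermanifold if and only if it is semilocally contractible. In this case it is Hausdorff and modelled on $L$.
\end{Th}

We first collect the linear facts needed in the proof.

\begin{Lem}\label{lem:L}
We have $L\times L\cong L\cong s(L)$. The space $L$ is isomorphic to a complemented subspace of $\Ci(\R,E)$. If $\V\to X$ has fibre $\Ci(\R,F)$, then $\Gamma(X,\V)$ is isomorphic to a complemented subspace of $L$.
\end{Lem}

\begin{proof}
The functor $s$ commutes with products, and the diagonal enumeration of $\N^2$ gives $s(s(E))\cong s(E)$. This proves the first statement. Let $\T=\R/\Z$. As $E$ is Mackey complete, Fourier expansion, with the frequencies ordered by size, gives $\Ci(\T^d,E)\cong s(E)$ for all $d\geq1$.

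Choose $\chi\in\Ci_c(\R)$ with $\sum_{k\in\Z}\chi(t+k)^2=1$. The map $u\mapsto\chi u$ from $\Ci(\T,E)$ to $\Ci(\R,E)$ has the left inverse $w\mapsto\sum_k(\chi w)(\cdot+k)$. Using infinitely many integer translates of $\chi$ with disjoint supports, we obtain the second statement.

For the third, choose a locally finite cover of $X$ by trivialising superdomains $X_i$, identified with open subspaces of $\T^p\times\R^{0|q}$. Choose even functions $\chi_i$ with compact support in $X_i$ and $\sum\chi_i^2=1$. The maps $w\mapsto(\chi_iw)$ and $(w_i)\mapsto\sum\chi_iw_i$ exhibit $\Gamma(X,\V)$ as a complemented subspace of $\Ci(\T^p,\Ci(\R,E))^\N$. In the same way, $\Ci(\R,E)$ is complemented in $\Ci(\T,E)^\N$. Hence $\Gamma(X,\V)$ is complemented in $\Ci(\T^{p+1},E)^{\N\times\N}\cong L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
We take $f$ as the base point of $H$.

\emph{Step 1: $H$ is a local factor of $L$.} Let $V$ be the sheaf of all $w:X\times\R\to Y$ with $w(x,0)=f(x)$. Then $V=\Gamma(X,f^*PY)$. By (D1) and Lemmas~\ref{lem:linear} and~\ref{lem:L}, it is a complemented subspace of $L$. Define $e:V\to H$ by $e(w)=w(\cdot,1)$, and let $\Omega$ be its fibre over $f$.

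By assumption, there are an open neighbourhood $U$ of $f$ and a morphism $c:U\times X\to PY$ such that $c(g,x)$ has the value $f(x)$ at $0$ and $g(x)$ at $1$. Consider
\[
U\times\Omega\to e^{-1}(U),\qquad(g,\omega)\mapsto\bigl((x,t)\mapsto\tau_t^{c(g,x)}(\omega(x,t))\bigr).
\]
By (D2), this is well defined. It is an isomorphism, whose inverse sends $w$ to $g=e(w)$ and $\omega(x,t)=(\tau_t^{c(g,x)})^{-1}(w(x,t))$. Point $\Omega$ by the constant path at $f$. Since $e^{-1}(U)$ is open in $V$, a translation of $V$ gives $H\times\Omega\approx V$.

\emph{Step 2: $L$ is a local factor of $H$.} The manifold $X_0$ contains a closed submanifold $\ell\cong\R$. For $p=1$, take $X_0$ itself; for $p\geq2$, take the smoothed boundary of a thin half-infinite strip along a geodesic ray of a complete metric. Let $N\cong\ell\times\R^{p-1}$ be a tubular neighbourhood. By Batchelor's theorem, $X_N\cong X'\times\R^{p-1}$, where $X'=\R^{1|q}$ and $X'_0=\ell$. Let $r:X_N\to X'$ be the projection. Choose an even function $\chi$ on $X$ which is $1$ near $\ell$ and $0$ near $X_0\setminus N$.

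Consider the restriction
\[
\res:H\to H'=\GHom(X',Y)=\GHom(\R^{0|q},PY),
\]
and put $f'=\res f$. By (D1), $PY$ is a supermanifold modelled on $F\times\Ci(\R,F)$. Since $\R^{0|q}$ has only one point, a chart of $PY$ identifies a neighbourhood $U'$ of $f'$ with a convex open subspace of $E\times\Ci(\R,E)$. Line segments in $U'$, reparametrised so as to be defined on $\R$, give a morphism $c':U'\times X'\to PY$ such that $c'(u,x)$ has the value $f'(x)$ at $0$ and $u(x)$ at $1$.

For $u\in U'$ and $g\in H$, define
\[
(\Theta_ug)(x)=\tau_{\chi(x)}^{c'(u,r(x))}(g(x))\ \text{ on }X_N,\qquad(\Theta_ug)(x)=g(x)\ \text{ off }\supp\chi.
\]
The two formulae agree on the overlap, since $\tau_0^\gamma=\id$. The inverse of $\tau$ defines $\Theta_u^{-1}$ in the same way. Moreover, $\res g=f'$ if and only if $\res\Theta_ug=u$. Thus $(u,g)\mapsto\Theta_ug$ is an isomorphism
\[
U'\times\res^{-1}(f')\to\res^{-1}(U').
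\]
So $E\times\Ci(\R,E)$ is a local factor of $H$, and by Lemma~\ref{lem:L}, so is $L$.

\emph{Step 3.} By Step 1 and Proposition~\ref{prop:swindle}, we have $H\times s(L)\approx s(L)$. By Step 2, $H\approx C\times L$ for some $C$. Therefore
\[
H\approx C\times L\cong C\times L\times L\approx H\times L\cong H\times s(L)\approx s(L)\cong L.
\]
If this holds at every $f$, then $H$ is a supermanifold. Conversely, convex charts show that every supermanifold is semilocally contractible. Finally, two distinct morphisms $X\to Y$ have distinct restrictions along some $\R^{0|q}\to X$, and $\GHom(\R^{0|q},Y)$ is Hausdorff by Theorem~\ref{th:compact}. Hence $H$ is Hausdorff.
\end{proof}

Recall that a space is \emph{finitely dominated} if its identity factors up to homotopy through a finite CW complex.

\begin{Th}\label{th:dominated}
Let $X_0$ be finitely dominated, and let $Y$ be developable, for instance a finite-dimensional supermanifold or a regular Lie supergroup. Then $\GHom(X,Y)$ is a Hausdorff supermanifold.
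\end{Th}

\begin{proof}
As $X_0$ has finitely many components, we may assume that it is connected, and by Theorem~\ref{th:compact} that it is non-compact. The identity of $X_0$ is homotopic to a map with relatively compact image. By smooth approximation, both the map and the homotopy may be taken smooth. Since $i_Xr_X$ is homotopic to $\id_X$, there is a morphism $k:X\to X$, homotopic to $\id_X$, whose underlying image lies in a compact set $K$.

Given $f$, apply Proposition~\ref{prop:tube} to $K$ and the graph of $f$. We obtain $\vphi:\V_O\to(X\times Y)_{O'}$. Replacing $O$ by the open set of all $v$ with $[0,1]v\subset O$, we may assume $[0,1]O\subset O$. The $g$ whose underlying graph over $K$ lies in $O'$ form an open neighbourhood $U$ of $f$. Let $\beta:\R\to[0,1]$ be smooth with $\beta(0)=0$ and $\beta(1)=1$. The $Y$-component of
\[
\vphi\bigl(\beta(t)\,\vphi^{-1}(k(x),g(k(x)))\bigr)
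\]
is a homotopy on $U$ from the constant $fk$ to $g\mapsto gk$. The former is homotopic to the constant $f$, and the latter to the inclusion of $U$. So Theorem~\ref{th:criterion} applies.
\end{proof}

\subsection{Finite-dimensional targets}

\begin{Par}\label{par:lp}
For a topological space $A$, let $A^\lp$ be the set $A$ with the topology generated by the path components of its open subsets. This space is locally path connected, and every continuous map from a locally path connected space to $A$ is continuous to $A^\lp$. In particular, continuous maps and homotopies pass from $A$ to $A^\lp$, and $A^\lp=A$ if $A$ is locally path connected.

For finite-dimensional manifolds $M$ and $N$, we give $\Ct(M,N)$ the compact-open topology, and $\Ci(M,N)$ the compact-open $\Ci$ topology. We use a theorem of Christensen--Sinnamon--Wu \cite[\S4]{CSW}: the final topology on $\Ci(M,N)$ for all smooth families with finite-dimensional parameter domain is the smallest $\Delta$-generated topology containing the given one. This is the topology of $\Ci(M,N)^\lp$, since $\Delta$-generated spaces are locally path connected, and first countable locally path connected spaces are $\Delta$-generated \cite[\S3.2]{CSW}.
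\end{Par}

\begin{Th}\label{th:fd}
Let $X$ and $Y$ be finite-dimensional, with $M=X_0$ connected and $N=Y_0$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\GHom(X,Y)$ is a Hausdorff supermanifold modelled on Fr\'echet spaces.
\item The restriction of $\GHom(X,Y)$ to the category of locally metrisable supermanifolds is representable in that category.
\item $\Ci(M,N)^\lp$ is semilocally contractible.
\item $\Ct(M,N)^\lp$ is semilocally contractible.
\end{enumerate}
They hold as soon as $\GHom(X,Y)$ is a supermanifold of any kind, and they depend only on the homotopy types of $M$ and $N$. If they hold, then $\GHom(M,N)$ is an ordinary manifold with underlying space $\Ci(M,N)^\lp$.
\end{Th}

For the proof, embed $N$ in $\R^m$ as a closed submanifold. Fix a smooth retraction $\rho$ of an open neighbourhood onto $N$, and a continuous function $\eps:N\to(0,\infty)$ such that $\rho$ is defined on the open ball of radius $\eps(y)$ about each $y\in N$. Put $B=\GHom(M,N)$. Any $T$-point of $B$ induces a continuous map $T_0\to\Ci(M,N)^\lp$, so open subsets of this space define open subsheaves of $B$.

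\begin{Lem}\label{lem:approx}
Let $U\subset\Ci(M,N)^\lp$ be open, and let $h:U\times M\times\R\to N$ be continuous. There is a morphism of sheaves $k:U\times M\times\R\to\R^m$ such that $|k-h|<\eps\circ h$ on points.
\end{Lem}

\begin{proof}
Write $Z=U\times M\times\R$, both for the sheaf and for the locally path connected space. Open subsets of the space define open subsheaves. An embedding $M\subset\R^l$ gives a morphism
\[
j:Z\to\mathcal E=\Ci(M,\R^m)\times\R^l\times\R.
\]
The path components of the sets $j^{-1}(W)$, for $W\subset\mathcal E$ open, form a basis of the topology of $Z$.

The Fr\'echet space $\mathcal E$ is separable, and its topology is defined by Hilbert seminorms, whose squares are smooth. So there are a sequence of open sets $W_i\subset\mathcal E$ and smooth $\phi_i:\mathcal E\to[0,1]$ with $\supp\phi_i\subset W_i$ and the following property. For each point and each of its neighbourhoods $W$, there is an $i$ such that $W_i\subset W$ and $\phi_i=1$ near the point.

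Call a path component $C$ of $j^{-1}(W_i)$ \emph{small} if there is a $y_C\in\R^m$ with $|y_C-h|<\eps\circ h$ on $C$. On each small component, put $\psi_i=\phi_i\circ j$ and $k_i=\psi_iy_C$. On the other components, and off $j^{-1}(\supp\phi_i)$, put $\psi_i=0$ and $k_i=0$. These definitions glue to morphisms on $Z$. By the continuity of $h$, every point has a neighbourhood on which some $\psi_i$ equals $1$. Hence
\[
k=\sum_ik_i\prod_{n<i}(1-\psi_n)
\]
is a locally finite sum. Its value at a point $z$ is a convex combination of vectors $y_C$ with $z\in C$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fd}]
Clearly, (i) implies (ii).

(ii)$\Rightarrow$(iii). Let $Q$ be a representing object. Define
\[
\alpha:\Ci(M,N)^\lp\to Q_0,\quad g\mapsto i_Ygr_X,\qquad\beta:Q_0\to\Ci(M,N)^\lp,\quad f\mapsto f_0.
\]
Under $\alpha$, a smooth family of maps becomes a morphism to $Q$, so $\alpha$ is continuous by \ref{par:lp}. The identity of $Q$ yields a smooth map $Q_0\times M\to N$, and $Q_0$ is locally path connected, so $\beta$ is continuous. Since $\beta\alpha=\id$ and $Q_0$ is locally contractible, (iii) follows. The argument is the same if $Q$ represents the unrestricted functor. For $X=M$ and $Y=N$, it shows that $\alpha$ is a homeomorphism.

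(iii)$\Rightarrow$(iv). Let $(\chi_i)$ be a smooth locally finite partition of unity on $M$ with compact supports. For each $i$, the metrisable space $\Ct(M,N)$ is covered by the open sets
\[
\{g:|u-g|<\eps\circ g\text{ on }\supp\chi_i\},\qquad u\in\Ci(M,\R^m).
\]
Let $(\lambda_{iu})_u$ be a subordinate locally finite continuous partition of unity. Then $S(g)=\sum_{i,u}\lambda_{iu}(g)\chi_iu$ is a continuous map $\Ct(M,N)\to\Ci(M,\R^m)$, and $|S(g)-g|<\eps\circ g$. The homotopy $\rho\circ((1-t)g+tS(g))$ joins the identity of $\Ct(M,N)$ to a map which factors through $\Ci(M,N)$. Now apply \ref{par:lp} and \ref{par:formal}.

(iv)$\Rightarrow$(i). By Theorem~\ref{th:compact}, we may assume that $M$ is non-compact. Let $f\in\Ci(M,N)$. Pulling back a contraction from $\Ct(M,N)^\lp$, we find an open neighbourhood $U\subset\Ci(M,N)^\lp$ of $f$ and a continuous map $h:U\times M\times\R\to N$ with $h(g,x,0)=f(x)$ and $h(g,x,1)=g(x)$. Take $k$ as in Lemma~\ref{lem:approx}. For $0\leq t\leq1$, consider
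\[
\rho\bigl((1-t)f(x)+tk(g,x,0)\bigr),\quad\rho\bigl(k(g,x,t)\bigr),\quad\rho\bigl((1-t)k(g,x,1)+tg(x)\bigr).
\]
After reparametrisation, these are homotopies of morphisms of sheaves $U\to B$. In succession, they join the constant $f$ to the inclusion. So $B$ is semilocally contractible.

The identity of $\GHom(X,Y)$ is homotopic to $g\mapsto i_Y(r_Ygi_X)r_X$, which factors through $B$. Hence $\GHom(X,Y)$ is semilocally contractible, and (i) follows from Proposition~\ref{prop:developable} and Theorem~\ref{th:criterion}.

Finally, the model spaces are purely even if $X$ and $Y$ are. Condition (iv) is homotopy invariant by \ref{par:lp} and \ref{par:formal}, since the homotopy type of $\Ct(M,N)$ depends only on those of $M$ and $N$.
\end{proof}

\section{Applications}

\subsection{Current groups and current supergroups}

\begin{Cor}\label{cor:groups}
Let $M$ be a finite-dimensional manifold.
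\begin{enumerate}[\normalfont(i)]
\item If $X_0$ is finitely dominated and $G$ is a regular Lie supergroup, then $\GHom(X,G)$ is a Lie supergroup with tangent space $\Ci(X,\g)$ at $1$.
\item If $M$ is finitely dominated and $G$ is a regular Lie group, then $\Ci(M,G)$ is a Lie group for the compact-open $\Ci$ topology.
\item If $M$ is connected and $G$ is a finite-dimensional Lie group, then $\Ci(M,G)$ is a Lie group for this topology if and only if it is locally contractible.
\end{enumerate}
In {\normalfont(ii)} and {\normalfont(iii)}, the Lie group structure can be chosen to represent $\GHom(M,G)$.
\end{Cor}

\begin{proof}
(i). By Theorem~\ref{th:dominated}, the sheaf of groups $H=\GHom(X,G)$ is a supermanifold. Its odd tangent bundle is
\[
\GHom(\R^{0|1},H)=\GHom(X,\Pi TG)=H\times\Ci(X,\Pi\g).
\]
This identification commutes with the dilations of $\R^{0|1}$, so it is linear on the fibre over $1$.

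(ii). The topology of the Lie group $H=\GHom(M,G)$ is at least as fine as the compact-open $\Ci$ topology, because evaluation is smooth. For the converse, let $h:M\times\R\to M$ be a smooth homotopy from a map $k$, with image in a compact set $K$, to the identity. Let $\kappa$ be a chart of $G$ centred at $1$ with convex image, and let $\beta$ be as in the proof of Theorem~\ref{th:dominated}. On the open set of those $g$ which map $K$ into the domain of $\kappa$, put
\[
c_g(x,t)=\kappa^{-1}\bigl(\beta(t)\kappa(g(k(x)))\bigr)\cdot g(k(x))^{-1}\cdot g(h(x,t)).
\]
This is a path from $1$ to $g$. The map $g\mapsto c_g^{-1}\partial_tc_g\in\Ci(M\times\R,\g)$ is continuous for the compact-open $\Ci$ topologies, being composed of pull-backs, push-forwards and a derivative. One recovers $g$ by evolution to time $1$, which is a morphism $\Ci(M\times\R,\g)\to H$. So the two group topologies agree near $1$, and hence everywhere.

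(iii). Lie groups are locally contractible. Conversely, a locally contractible space is locally path connected and semilocally contractible. By Theorem~\ref{th:fd}, the sheaf of groups $\GHom(M,G)$ is then a manifold with underlying space $\Ci(M,G)$.
\end{proof}

\subsection{Sources of infinite type}

From now on, $M=X_0$ is connected, and $Y$ is finite-dimensional with $N=Y_0$.

\begin{Lem}\label{lem:obstruction}
Assume the conditions of Theorem~\ref{th:fd}, and let $f\in\Ct(M,N)$. There is a compact set $K\subset M$ with the following property. If $n\geq1$ and $a:\Sph^n\times M\to N$ is continuous, with $a(z,x)=f(x)$ whenever $z=*$ or $x\in K$, then $a$ is trivial in $\pi_n(\Ct(M,N),f)$.
\end{Lem}

\begin{proof}
Let $U$ be a neighbourhood of $f$ which is contractible within $\Ct(M,N)^\lp$. For some compact $K$, it contains the path component of $f$ in $\{g:g|_K=f|_K\}$. Then $a$ defines a continuous map $\Sph^n\to U$. It is therefore freely null-homotopic in $\Ct(M,N)$, and so trivial in $\pi_n$.
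\end{proof}

\begin{Prop}\label{prop:infinite}
Let $N$ be connected. If $N$ is aspherical, then $\GHom(X,Y)$ is a supermanifold. If $H^1(M,\Z)$ is not finitely generated, the converse holds.
\end{Prop}

\begin{proof}
Assume that the universal cover $\tilde N$ is contractible, and let $f\in\Ct(M,N)$. Let $Z\to M\times N$ be the pull-back along $f\times\id$ of the covering $(\tilde N\times\tilde N)/\pi_1(N)\to N\times N$. The diagonal lifts the graph of $f$ to $Z$. The bundle $Z\to M$ has fibre $\tilde N$. A bundle with contractible fibre over a paracompact base is fibre homotopy equivalent to the base \cite{Dol}, so the space of continuous sections of $Z\to M$ is contractible.

Fix $x_0\in M$ and an open coordinate ball $D\ni f(x_0)$. Let $U\subset\Ct(M,N)^\lp$ be the path component of $f$ in $\{g:g(x_0)\in D\}$. The map $U\times M\to M\times N$, $(g,x)\mapsto(x,g(x))$, lifts to $Z$ by the lifting criterion. Indeed, loops in $U\times\{x_0\}$ are mapped into $\{x_0\}\times D$, and loops in $\{f\}\times M$ into the graph of $f$. Thus the inclusion of $U$ factors through a contractible space, and condition (iv) of Theorem~\ref{th:fd} holds.

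Now suppose that $H^1(M,\Z)$ is not finitely generated, and that $\alpha:\Sph^{n+1}\to N$ is essential for some $n\geq1$. Any compact $K\subset M$ lies in a finite subcomplex $K'$ of a triangulation. Some non-zero class in $H^1(M,\Z)$ vanishes on $K'$. As $H^1(K',\Z)$ is torsion-free, we may divide the class so that it takes the value $1$ on some loop. It is represented by a map $\phi:M\to\Sph^1$ with $\phi(K')=*$. Put $a(z,x)=\alpha(z\wedge\phi(x))$, and let $f$ be the constant map to the base point. Restriction to the loop sends the class of $a$ to the image of $\alpha$ under
\[
\pi_{n+1}(N)=\pi_n(\Omega N)\to\pi_n(\Ct(\Sph^1,N)).
\]
This map is injective, because the fibration $\Ct(\Sph^1,N)\to N$ has a section. So the conclusion of Lemma~\ref{lem:obstruction} fails for every $K$.
\end{proof}

\begin{Cor}
Let $M$ be a connected surface and $N$ be connected. Then $\GHom(X,Y)$ is a supermanifold if and only if $\pi_1(M)$ is finitely generated or $N$ is aspherical.
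\end{Cor}

\begin{proof}
The surface is compact or has the homotopy type of a wedge of circles. Apply Theorem~\ref{th:dominated} and Proposition~\ref{prop:infinite}.
\end{proof}

\begin{Rem}
In particular, $\GHom(\mathbb C\setminus\Z,\mathrm{SU}(2))$ is not representable, even in the sense of Theorem~\ref{th:fd}~(ii). So the existence theorem of \cite[\S2.2]{All} does not hold for all non-compact $X$. The argument there uses that the maps from a superdomain into $F_V$ form an open subset of the maps into $F$, which in general requires a compact source.
\end{Rem}

\subsection{Finite domination}

We end with a converse to Theorem~\ref{th:dominated}. It relies on Wall's theorem \cite{Wal}, in the form given in \cite{Ran}. A connected CW complex with fundamental group $\pi$ is finitely dominated if and only if $\pi$ is finitely presented and the cellular chain complex of its universal cover is a homotopy retract of a bounded complex of finitely generated free $\Z[\pi]$-modules.

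\begin{Th}\label{th:wall}
Let $M=X_0$ be connected, with finitely presented fundamental group $\pi$. Then $\GHom(X,Y)$ is a supermanifold for all finite-dimensional $Y$ if and only if $M$ is finitely dominated.
\end{Th}

\begin{proof}
Sufficiency is Theorem~\ref{th:dominated}. For necessity, triangulate $M$ and exhaust it by finite subcomplexes $K_n$. Let $N_n$ be obtained from $\Sph^2\times M$ by collapsing $\Sph^2\times\{x\}$ to a point for each $x\in K_n$, and let $a_n:\Sph^2\times M\to N_n$ be the quotient map. The projection retracts $N_n$ onto $M=*\times M$. Let $N'$ be the union of the $N_n$ along $M$; it retracts onto each $N_n$. As a countable CW complex of finite dimension, $N'$ is homotopy equivalent to an open subset $Y$ of a Euclidean space.

Apply Lemma~\ref{lem:obstruction} to the composite $M\to N'\to Y$. For large $n$, it shows that $a_n$ is homotopic relative to $*\times M$ to the projection onto $M$. This holds in $N'$, and hence in its retract $N_n$.

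Let $\tilde M$ be the universal cover, and let $\tilde K_n$ and $\tilde N_n$ be its pull-backs to $K_n$ and $N_n$. Lifting the homotopy, we see that the map of cellular $\Z[\pi]$-complexes
\[
C_*(\Sph^2\times\tilde M,\tilde M)\to C_*(\tilde N_n,\tilde M)
\]
induced by $a_n$ is null-homotopic. Up to a shift by two degrees, it is the quotient map $C_*(\tilde M)\to C_*(\tilde M)/C_*(\tilde K_n)$. Lift a null-homotopy to a $\Z[\pi]$-linear map $b:C_*(\tilde M)\to C_{*+1}(\tilde M)$. Then $\id-\partial b-b\partial$ is a chain map homotopic to the identity, with values in the finitely generated free complex $C_*(\tilde K_n)$. By Wall's theorem, $M$ is finitely dominated.
\end{proof}

\end{document}
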